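\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\lam{\lambda}

\begin{document}
\setcounter{section}{-1}

\title[Positivity of ribbon graph expansions]{Non-commutative matrix integrals and positivity of ribbon graph expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mulase and Yu expanded the Gaussian integral over a finite-dimensional complex von Neumann algebra as a sum over ribbon graphs, with a weight that depends only on the genus and the number of faces. We prove the converse. An exponentially bounded weight of this kind produces the moments of a probability measure if and only if it comes from a finite-dimensional von Neumann algebra, which is then unique. For a weight depending only on the genus no bound is needed. As an application, the generating function for the volumes of representation varieties of orientable surface groups in a compact group is an integral only when the group is finite, however the divergent terms of low genus are renormalized.
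\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The aim of this article is to strengthen the ribbon graph expansion of non-commutative matrix integrals to a necessary and sufficient condition. The expansion leads from an algebra to an invariant of surfaces. We show that the algebra can be recovered from the sole fact that the sum over graphs is an integral.

For a real function $W(g,f)$ of integers $g\ge0$ and $f\ge1$, consider
\begin{equation}\label{eq:F}
F_W(t)=\sum_{\substack{\Gamma\text{ connected}\\ \text{ribbon graph}}}
\frac{W(g(\Gamma),f(\Gamma))}{|\Aut_R(\Gamma)|}\prod_{j\ge1} t_j^{v_j(\Gamma)}\;,
\end{equation}
where $g(\Gamma)$ is the genus, $f(\Gamma)$ the number of faces, and $v_j(\Gamma)$ the number of vertices of valence $j$. Let $A$ be a finite-dimensional complex von Neumann algebra with a faithful positive trace $\langle\;\rangle$. Mulase and Yu \cite{MY} proved that
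\begin{equation}\label{eq:MY}
\log\int_{\{x\in A\,|\,x=x^*\}} e^{-\frac12\langle x^2\rangle}\,
e^{\sum_j\frac{t_j}{j}\langle x^j\rangle}\,d\mu(x)=F_W(t)
\end{equation}
as formal series, for an explicit weight $W=A^{or}$. Here $d\mu$ is the Lebesgue measure, normalized so that the integral is $1$ at $t=0$. If $A=\bigoplus_i M(n_i,\mathbb{C})$ and the trace on the $i$-th summand is $w_i\tr$, then
\begin{equation}\label{eq:Aor}
A^{or}_{g,f}=\sum_i w_i^{2-2g-f}\,n_i^{f}\;.
\end{equation}
The underlying question, as formulated in \cite{M}, is which integrals have a ribbon graph expansion. Formula (\ref{eq:MY}) provides a class of examples. Are there others, perhaps over an infinite-dimensional algebra, or with a measure that is not Gaussian?

To state the answer, define a linear form $E$ on $\mathbb{R}[p_1,p_2,\dots]$ by
\begin{equation}\label{eq:E}
E\Big(\exp\sum_{j\ge1} \frac{t_j}{j}\,p_j\Big)=\exp F_W(t)\;,
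\end{equation}
and call $W$ \emph{positive} if $E(P^2)\ge0$ for every real polynomial $P$. Whenever $\exp F_W$ generates the moments of real random variables $p_j$, of whatever origin, $W$ is positive. Our main result, Theorem~\ref{thm:main}, is the equivalence
\begin{equation}\label{eq:main}
\begin{array}{c} W\text{ is positive, and}\\ |W(g,f)|\le KR^{2g+f}\text{ for some }K,R\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c} W=A^{or}\text{ for a finite-dimensional}\\ \text{von Neumann algebra }A.\end{array}
\end{equation}
Thus the existence of an algebra, its finite dimensionality, and the integrality of the sizes and multiplicities of its simple factors all follow from the two conditions on the left.

The case that matters for representation theory is a weight $W(g,f)=c_g$ depending only on the closed surface. Here we remove the bound altogether. Theorem~\ref{thm:genus} states that, for an arbitrary real sequence,
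\begin{equation}\label{eq:genus}
(c_g)\text{ is positive}\quad\Longleftrightarrow\quad
c_g=d_1^{2-2g}+\dots+d_q^{2-2g}\ \text{ for some positive integers }d_1,\dots,d_q\;.
\end{equation}

The group algebra of a finite group $G$ gives the two sides of Mednykh's formula \cite{Med},
$$
c_g=|G|^{1-2g}\,|\Hom(\pi_1(S_g),G)|=\sum_{\lam\in\hat G}(\dim\lam)^{2-2g}\;,
$$
where $S_g$ is the closed oriented surface of genus $g$. For a compact semisimple Lie group the formula survives for $g\ge2$, with volumes in place of cardinalities \cite{W,MP}. It is pointed out in \cite{MY} that the integral (\ref{eq:MY}) has no obvious meaning in this case, and Mulase and Penkava \cite{MP} relate it to the volumes by a heuristic argument. One might hope to save the integral by renormalizing the divergent sphere and torus terms. Corollary~\ref{cor:compact} shows that this is impossible: no probability measure has these volumes as its graph contributions unless $G$ is finite.

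Characterizations of partition functions by positivity are known from the work of Freedman, Lov\'asz and Schrijver \cite{FLS} and Szegedy \cite{Sz}. Regts, Schrijver and Sevenster \cite{RSS} treat cubic graphs with cyclic orders at the vertices. These theorems assume the positivity of matrices obtained by gluing individual graphs to one another. Our hypothesis concerns only the sums over all graphs with given valences, which is all that the integral sees, and the proof has to be analytic. Deriving integrality from the positivity of a generating function is a familiar idea, found for instance in the theory of $\alpha$-determinants \cite{ST} and in the rigidity theorem for the Dean--Kawasaki equation \cite{KLR}. We use it in the last step. To our knowledge, neither (\ref{eq:main}) nor (\ref{eq:genus}) has appeared before.

Two questions remain open. We do not know whether the bound in (\ref{eq:main}) can be dropped for weights that depend on $f$. We also do not treat the M\"obius graph expansion of \cite{MY} for real algebras.

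Section~\ref{sect:weights} sets up the notation and proves an identity for graphs with two vertices that holds for every weight. In Section~\ref{sect:decay} we combine it with positivity to obtain Gaussian decay. Section~\ref{sect:size} deduces from the decay that only matrices of integer size occur, and Section~\ref{sect:algebra} reconstructs the algebra. Weights of closed surfaces and compact groups are the subject of Section~\ref{sect:groups}.

\section{Ribbon graphs and topological weights}\label{sect:weights}

In this section we encode a weight as a linear form on polynomials in two variables, and compute its two-point function. The letter $K$ denotes positive constants that may change from one occurrence to the next.

\begin{Def}
A \emph{weight} is a real function $W(g,f)$, $g\ge0$, $f\ge1$. We associate with it the linear form $L$ on $\mathbb{C}[z,s]$ given by
$$
L(z^gs^{f-1})=W(g,f)\;.
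$$
The weight is \emph{exponentially bounded} if $|W(g,f)|\le KR^{2g+f-1}$ for some $K$ and $R\ge1$.
\end{Def}

We do not require the trace of a von Neumann algebra to satisfy $\langle1\rangle=1$, and we allow the zero algebra. Since $A^{or}_{0,1}=\langle1\rangle$, the normalization of \cite{MY} is the extra condition $W(0,1)=1$. Formula (\ref{eq:MY}) for other traces follows by rescaling.

Take $k$ labeled vertices of valences $j_1,\dots,j_k$, with labeled and cyclically ordered half-edges. Let $N(j_1,\dots,j_k)$ be the sum of $z^gs^{f-1}$ over all pairings of the half-edges that produce a connected graph. The labels remove the automorphism factor in (\ref{eq:F}), so the cumulants of $E$ are
\begin{equation}\label{eq:cum}
\kappa(p_{j_1},\dots,p_{j_k})=L\big(N(j_1,\dots,j_k)\big)\;.
\end{equation}
If $2e=j_1+\dots+j_k$, there are at most $(2e-1)!!$ pairings. By Euler's formula, $N$ is homogeneous of degree $e-k+1$ for the grading $\deg z=2$, $\deg s=1$.

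We put $p_0=W(0,1)$ and $N(0)=1$, and we let $N=0$ if $k\ge2$ and one of the valences is $0$. For a polynomial $\phi=\sum\phi_jx^j$ we write $p(\phi)=\sum\phi_jp_j$, and define $N(\phi_1,\dots,\phi_k)$ by multilinearity.

\begin{ex}\label{ex:GUE}
For $M(n,\mathbb{C})$ with the trace $w\tr$, the form $L$ is $nw$ times the evaluation at $(z,s)=(w^{-2},n/w)$. Hence $nwN(\phi_1,\dots,\phi_k)$, evaluated at this point, is the joint cumulant of the variables $w\tr\phi_i(X)$, where $X$ is a hermitian matrix with density proportional to $e^{-w\tr X^2/2}$.

Let $\psi_j$ be the orthonormal Hermite functions for the weight $e^{-x^2/2}$. The eigenvalues of $X$ form a determinantal process \cite{Mehta} with the projection kernel
\begin{equation}\label{eq:kernel}
\cK_{w,n}(x,x')=\sqrt w\,\sum_{j=0}^{n-1}\psi_j(\sqrt w\,x)\,\psi_j(\sqrt w\,x')\;.
\end{equation}
In other words, the expectation of $e^{w\tr\phi(X)}$ is $\det\big(1+(e^{w\phi}-1)\cK_{w,n}\big)$.
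\end{ex}

Define polynomials $B_k(z,s)$ by the Harer--Zagier recursion \cite{HZ}, in the form
$$
B_{-1}=0\;,\qquad B_0=1\;,\qquad B_k=zB_{k-2}+\frac{2s}{k}B_{k-1}\;.
$$
Then $B_k$ is homogeneous of degree $k$, has non-negative coefficients, and $B_k(1,1)=k+1$. The series
$$
y(r)=\sum_{k\ge0}(-1)^kB_k\frac{r^{k+1}}{(k+1)!}
$$
solves $ry''=(zr-2s)y$. Its Laplace transform $Y$ satisfies $\big((\lam^2-z)Y\big)'=2sY$. With the substitution
$$
z=\hbar^2\;,\qquad s=n\hbar\;,
$$
which we use throughout, this gives
\begin{equation}\label{eq:Y}
Y(\lam)=\sum_{k\ge0}(-1)^kB_k\lam^{-k-2}=\frac1{\lam^2-\hbar^2}\left(\frac{\lam-\hbar}{\lam+\hbar}\right)^{n}.
\end{equation}
The differential equation also shows that the product $y(r)y(r')$ satisfies
\begin{equation}\label{eq:mult}
\begin{split}
(r-r')\,z\cdot y(r)y(r')&=(r\partial_r^2-r'\partial_{r'}^2)\,y(r)y(r')\;,\\
2(r-r')\,s\cdot y(r)y(r')&=rr'(\partial_r^2-\partial_{r'}^2)\,y(r)y(r')\;.
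\end{split}
\end{equation}

\begin{lem}\label{lem:span}
A linear form on $\mathbb{C}[z,s]$ that annihilates all products $B_kB_l$ is zero.
\end{lem}

\begin{proof}
The form annihilates $y(r)y(r')$ coefficientwise. By (\ref{eq:mult}) it then annihilates $z^gs^jy(r)y(r')$ for all $g$ and $j$. Take the coefficient of $rr'$.
\end{proof}

\begin{lem}\label{lem:two}
Put $r=u^2/2$ and $r'=v^2/2$. As power series in $u$ and $v$,
\begin{equation}\label{eq:two}
(u+v)(\partial_u-\partial_v)\,N(e^{iux},e^{ivx})=2\big(y(r)y'(r')-y'(r)y(r')\big)\;.
\end{equation}
\end{lem}

\begin{rem}
For hermitian matrices, identities of this type go back to Br\'ezin and Hikami \cite{BH} and to Okuyama; see the account of Forrester \cite{Fo}, and also \cite{HT}. What matters for us is that the right-hand side is even in $u$ and $v$ \emph{separately}.
\end{rem}

\begin{proof}
The terms of degree $2e$ in $(u,v)$ are homogeneous of degree $e-1$ in $(z,s)$ on both sides. We may therefore assume that $z=1$ and that $s=n$ is a positive integer. With $\cK=\cK_{1,n}$, Example~\ref{ex:GUE} gives
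$$
nN(e^{iux},e^{ivx})=\int e^{i(u+v)x}\cK(x,x)\,dx-\iint e^{iux+ivx'}\cK(x,x')^2\,dx\,dx'\;.
$$
Applying $(u+v)(\partial_u-\partial_v)$ and integrating by parts, we obtain
$$
\iint e^{iux+ivx'}(x-x')(\partial_x+\partial_{x'})\big(\cK^2\big)\,dx\,dx'\;.
$$
From $x\psi_j=\sqrt j\,\psi_{j-1}+\sqrt{j+1}\,\psi_{j+1}$ and $2\psi_j'=\sqrt j\,\psi_{j-1}-\sqrt{j+1}\,\psi_{j+1}$ we get, by telescoping,
\begin{align*}
(x-x')\cK&=\sqrt n\,\big(\psi_n(x)\psi_{n-1}(x')-\psi_{n-1}(x)\psi_n(x')\big)\;,\\
2(\partial_x+\partial_{x'})\cK&=-\sqrt n\,\big(\psi_n(x)\psi_{n-1}(x')+\psi_{n-1}(x)\psi_n(x')\big)\;.
\end{align*}
So the left-hand side of (\ref{eq:two}) is $\ell_{n-1}(r)\ell_n(r')-\ell_n(r)\ell_{n-1}(r')$, where $\ell_j(r)=\int e^{iux}\psi_j(x)^2dx$. This is the Laguerre function $e^{-r}L_j^{(0)}(2r)$, whose Laplace transform is $(\lam-1)^j/(\lam+1)^{j+1}$. Comparison with (\ref{eq:Y}) gives $\ell_{n-1}=y'+y$ and $\ell_n=y'-y$, and (\ref{eq:two}) follows.
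\end{proof}

\section{Positivity and the decay of the two-point function}\label{sect:decay}

In this section and the next two, $W$ is a positive and exponentially bounded weight. Put $X(u)=\sum_{j\ge0}(iu)^jp_j/j!$ and
$$
G(u)=E\big(X(u)\big)\;,\qquad M(u,v)=E\big(X(u)X(v)\big)\;,\qquad C(u,v)=M(u,v)-G(u)G(v)\;.
$$
By (\ref{eq:cum}) and the bound $(2e-1)!!$ on the number of pairings, these are entire functions bounded by $Ke^{K(|u|^2+|v|^2)}$. The properties of $B_k$ show in the same way that
\begin{equation}\label{eq:apriori}
V_j(r,r')=L\big(s^jy(r)y(r')\big)\quad\text{is entire, with}\quad |V_j(r,r')|\le KR^je^{2R(|r|+|r'|)}\;.
\end{equation}
Applying $L$ to (\ref{eq:two}), we find
\begin{equation}\label{eq:Omega}
\Omega:=(u+v)(\partial_u-\partial_v)C=2(\partial_{r'}-\partial_r)V_0\;.
\end{equation}
Since $V_0(r,0)=0$, we can recover $V_0$ from $\Omega$, regarded as a function of $(r,r')$:
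\begin{equation}\label{eq:V0}
V_0(r,r')=\frac12\int_0^{r'}\Omega(r+r'-t,\,t)\,dt\;.
\end{equation}

Let $\tau=W(0,1)$, and let $\cD$ be the derivation with $\cD p_j=jp_{j-1}$. Erasing a univalent vertex together with its edge changes neither $g$ nor $f$. The graph with one edge and two vertices is accounted for by $p_0=\tau$. Hence
\begin{equation}\label{eq:shift}
E(p_1P)=E(\cD P)
\end{equation}
for every polynomial $P$. In particular $\tau=E(p_1^2)\ge0$.

Suppose $\tau=0$. Then both sides of (\ref{eq:shift}) vanish by the Cauchy--Schwarz inequality. As $\cD X(u)=iuX(u)$, we get $G=M=0$. Then $V_0=0$, and $W=0$ by Lemma~\ref{lem:span}. From now on we assume $\tau>0$.

We write $u=\xi+i\eta$ and $v=\xi'+i\eta'$.

\begin{lem}\label{lem:CS}
There is a function $S$ with $0\le S(u)\le Ke^{K|u|^2}$ such that
\begin{align}
|C(u,v)|&\le\Big(\big|e^{-(u+v)^2/2\tau}\big|+\big|e^{-(u^2+v^2)/2\tau}\big|\Big)\sqrt{S(u)S(v)}\;,\label{eq:upper}\\
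S(u)&\le K\,C(u,-\bar u)\qquad\text{if }|\xi|\ge1\;.\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
The coefficients of $\tilde X(u)=e^{-iup_1/\tau}X(u)$ are annihilated by $\cD$. If $\cD P=0$, then (\ref{eq:shift}) gives $E(p_1^{k+1}P)=k\tau E(p_1^{k-1}P)$. Thus $p_1$ behaves as a Gaussian variable of variance $\tau$, independent of $\tilde X$. Setting $\tilde G(u)=E(\tilde X(u))$ and $\tilde M(u,v)=E(\tilde X(u)\tilde X(v))$, we obtain
$$
G(u)=e^{-u^2/2\tau}\tilde G(u)\;,\qquad M(u,v)=e^{-(u+v)^2/2\tau}\tilde M(u,v)\;.
$$
In particular $\tilde G$ and $\tilde M$ are entire.

Put $S(u)=\tilde M(u,-\bar u)$. The complex conjugate of $\tilde X(u)$ is $\tilde X(-\bar u)$. Applying the Cauchy--Schwarz inequality to the partial sums of $\tilde X$ and passing to the limit, we get
$$
|\tilde G(u)|^2\le S(u)\;,\qquad|\tilde M(u,v)|^2\le S(u)S(v)\;.
$$
This proves (\ref{eq:upper}). Moreover
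$$
C(u,-\bar u)=e^{2\eta^2/\tau}S(u)-|G(u)|^2\ge\big(e^{2\eta^2/\tau}-e^{(\eta^2-\xi^2)/\tau}\big)S(u)\;,
$$
and the factor in front of $S(u)$ is at least $1-e^{-1/\tau}$ for $|\xi|\ge1$.
\end{proof}

Inequality (\ref{eq:upper}) gains a Gaussian factor when $\xi$ and $\xi'$ have the same sign, whereas (\ref{eq:lower}) needs an estimate for opposite signs. The evenness of $\Omega$ connects the two.

\begin{prop}\label{prop:decay}
With $c=1/(4\tau)$, we have
$$
|\Omega(u,v)|\le K\exp\big(-c(\xi^2+\xi'^2)+K(\eta^2+\eta'^2)\big)\;.
$$
\end{prop}

\begin{proof}
Call $\sigma\ge0$ admissible if $S(u)\le Ke^{\sigma\xi^2+K\eta^2}$ for some $K$. Admissible values exist; let $\sigma$ be one of them. For $\xi,\xi'\ge-1$ we have $\xi\xi'\ge-|\xi|-|\xi'|$, so that (\ref{eq:upper}) gives
$$
|C(u,v)|\le K\exp\Big(\big(\tfrac\sigma2-\tfrac1{3\tau}\big)(\xi^2+\xi'^2)+K(\eta^2+\eta'^2)\Big)\;.
$$
Cauchy's estimates on unit disks then show that
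\begin{equation}\label{eq:step}
|\Omega(u,v)|\le K\exp\Big(\big(\tfrac\sigma2-\tfrac1{4\tau}\big)(\xi^2+\xi'^2)+K(\eta^2+\eta'^2)\Big)
\end{equation}
for $\xi,\xi'\ge0$. Since $\Omega$ is even in each variable, (\ref{eq:step}) holds everywhere.

The entire function $(\partial_u-\partial_v)C=\Omega/(u+v)$ obeys the same bound with $5\tau$ in place of $4\tau$. (Near $u+v=0$, use the maximum principle.) Therefore
\begin{align*}
C(u,-\bar u)&=C(i\eta,i\eta)+\int_0^\xi\big((\partial_u-\partial_v)C\big)(t+i\eta,-t+i\eta)\,dt\\
&\le Ke^{K\eta^2}\Big(1+\int_0^{|\xi|}e^{(\sigma-\frac2{5\tau})t^2}dt\Big)\;.
\end{align*}
By (\ref{eq:lower}), together with the initial bound on $S$ for $|\xi|\le1$, the number $\max(0,\sigma-\frac1{3\tau})$ is admissible. After finitely many steps we reach $\sigma=0$, and then (\ref{eq:step}) is the assertion.
\end{proof}

\section{Quantization of the size of the matrices}\label{sect:size}

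We now show that $L$ is supported on the curves $n=s/\hbar=1,2,3,\dots$. The reason is that $Y(\lam)$ has the monodromy $e^{2\pi in}$ around $\lam=\hbar$, while the Laplace transform of a decaying function has none. To use this, we must first extend $L$ to functions such as $e^{2\pi is/\hbar}$.

\begin{lem}\label{lem:twist}
There are $b,\gamma\in(0,1)$ such that for all $j\ge0$ and $r,r'\ge0$,
$$
|V_j(r,r')|\le K^{j+1}(j!)^\gamma e^{-2b(r+r')}\;.
$$
\end{lem}

\begin{proof}
Fix $r_0,r_0'\ge0$ and put $\ell=r_0+r_0'$. The quantities $\xi^2=|r|+\re r$ and $\eta^2=|r|-\re r$ are Lipschitz functions of $r=u^2/2$. Hence Proposition~\ref{prop:decay} and (\ref{eq:V0}) give a constant $K_1$ such that
\begin{equation}\label{eq:near}
|V_0(r,r')|\le Ke^{-c\ell+K_1d}\qquad\text{whenever }|r-r_0|,\,|r'-r_0'|\le d\;.
\end{equation}
Choose $\delta\in(0,1)$ with $3K_1\delta\le c/2$. We claim that
\begin{equation}\label{eq:claim}
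|V_j(r_0,r_0')|\le K^{j+1}(1+\ell)^je^{-c\ell/2}\;.
\end{equation}

If $j\ge\delta\ell/4$, this follows from (\ref{eq:apriori}). Let $j<\delta\ell/4$. It suffices to estimate $V_j(r_1,r_0')$ for complex $r_1$ with $|r_1-r_0|\le2\delta\ell$ and $|r_1-r_0'|\ge\delta\ell$. Indeed, either $r_1=r_0$ is such a point, or every point of the circle $|r_1-r_0|=2\delta\ell$ is, and then the maximum principle applies. On the polydisk of radius $j$ about $(r_1,r_0')$ we have $|r-r'|\ge\delta\ell/2$ and $|r|,|r'|\le4\ell$. By (\ref{eq:mult}),
$$
V_{i+1}=\frac{rr'}{2(r-r')}\,(\partial_r^2-\partial_{r'}^2)V_i\;.
$$
Cauchy's estimates show that each of the $j$ steps from $V_0$ to $V_j$ costs a factor of at most $64\ell/\delta$, and one unit of radius. Now (\ref{eq:near}) with $d=3\delta\ell$ proves (\ref{eq:claim}).

Multiply the power $\gamma$ of (\ref{eq:claim}) by the power $1-\gamma$ of (\ref{eq:apriori}). For $\gamma<1$ close to $1$ and small $b>0$, the result is $|V_j|\le K^{j+1}(1+\ell)^{\gamma j}e^{-3b\ell}$. Finally, $(1+\ell)^{\gamma j}e^{-b\ell}\le K^{j+1}(j!)^\gamma$.
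\end{proof}

Consequently the double Laplace transform $\Theta_j(\lam,\lam')$ of $V_j$ is holomorphic for $\re\lam,\re\lam'>-2b$, and is bounded by $K^{j+1}(j!)^\gamma$ for $\re\lam,\re\lam'\ge-b$. If in addition $|\lam|,|\lam'|>R$, then
\begin{equation}\label{eq:Theta}
\Theta_j(\lam,\lam')=L\big(s^jY(\lam)Y(\lam')\big)\;,
\end{equation}
where the right-hand side is a convergent series in $1/\lam$ and $1/\lam'$. This follows by termwise integration when the real parts are large, and in general by analytic continuation.

Let
$$
\Delta=\{\hbar\in\mathbb{C}\;|\;\re\hbar\ge b,\ |\hbar|\le R+1\}\;,
$$
and let $\cO$ be the space of functions holomorphic near $\Delta$, with the supremum norm on $\Delta$. By Runge's theorem, the polynomials in $\hbar^2$ are dense in $\cO$.

\begin{lem}\label{lem:extend}
There are linear forms $L_j$ on $\cO$ such that
$$
L_j(\hbar^{2g})=L(z^gs^j)\;,\qquad |L_j(\phi)|\le K^{j+1}(j!)^\gamma\,\|\phi\|\;.
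$$
\end{lem}

\begin{proof}
Formula (\ref{eq:Y}) gives $Y(\lam)Y(-\lam)=(\lam^2-z)^{-2}$. Hence the even function $\theta_j(\lam)=L\big(s^j(\lam^2-z)^{-2}\big)$, defined for $|\lam|>R$, is continued to the strip $|\re\lam|<2b$ by $\Theta_j(\lam,-\lam)$. On $\partial\Delta$ it is bounded by $K^{j+1}(j!)^\gamma$. For $\phi\in\cO$, let $H$ be the primitive of $2\lam\phi(\lam)$ that vanishes at $b$, and put
$$
L_j(\phi)=\frac1{2\pi i}\oint_{\partial\Delta}H(\lam)\,\theta_j(\lam)\,2\lam\,d\lam\;.
$$
The bound is clear. If $\phi=\hbar^{2g}$, the integrand is odd, so the integrals around $\Delta$ and $-\Delta$ are equal. Their sum is the integral over a large circle, which gives $2L(z^gs^j)$.
\end{proof}

Let $\cA$ be the algebra of series $h=\sum_jh_j(\hbar)s^j$ with $h_j\in\cO$ and $\|h_j\|\le a^{j+1}/j!$ for some $a$. Because $\gamma<1$, the formula $L(h)=\sum_jL_j(h_j)$ extends $L$ to $\cA$. If $h$ depends holomorphically on a parameter, with $a$ locally bounded, then so does $L(h)$. Note that $\cA$ contains $n=s/\hbar$, the exponentials $e^{i\theta n}$, and every branch of $Y(\lam)$ for $\lam\notin\pm\Delta$.

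\begin{prop}\label{prop:size}
There are linear forms $\nu_1,\nu_2,\dots$ on $\cO$, with $\|\nu_m\|=O(e^{-am})$ for every $a>0$, such that every polynomial $P$ satisfies
$$
L\big(P(z,s)\big)=\sum_{m\ge1}\nu_m\big(P(\hbar^2,m\hbar)\big)\;.
$$
\end{prop}

\begin{proof}
Take $\lam$ and $\lam'$ large and positive, and continue (\ref{eq:Theta}) with $j=0$ in $\lam$ along a loop in $\re\lam>0$ that winds once around $\Delta$. The left-hand side returns to its value, and $Y(\lam)$ is multiplied by $e^{2\pi in}$. Therefore
$$
L\big((e^{2\pi in}-1)Y(\lam)Y(\lam')\big)=0\;.
$$
Expand in $1/\lam$ and $1/\lam'$. By Lemma~\ref{lem:span}, the form $h\mapsto L((e^{2\pi in}-1)h)$ vanishes on $\mathbb{C}[z,s]$. By density it vanishes on $\cO s^j$ for each $j$, and hence on $\cA$.

Thus, for $\phi\in\cO$, the entire function $\theta\mapsto L(\phi e^{i\theta n})$ has period $2\pi$. On compact sets it is bounded by a constant times $\|\phi\|$. Its Fourier expansion
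$$
L(\phi e^{i\theta n})=\sum_{m\in\mathbb{Z}}\nu_m(\phi)e^{i\theta m}
$$
therefore defines forms with $\|\nu_m\|=O(e^{-a|m|})$ for every $a$. Differentiation at $\theta=0$ gives $L(\phi n^j)=\sum_m m^j\nu_m(\phi)$. Summing over $j$, we obtain
$$
L(h)=\sum_{m\in\mathbb{Z}}\nu_m\big(h|_{s=m\hbar}\big)\qquad\text{for all }h\in\cA\;.
$$

It remains to discard the terms $m\le0$. Write $Y_m(\lam)=(\lam-\hbar)^{m-1}(\lam+\hbar)^{-m-1}$, fix a large positive $\lam'$, and consider
$$
\Phi(\lam)=\nu_0\left(\frac{Y_0(\lam')}{2\hbar(\lam-\hbar)}\right)+\sum_{m<0}\nu_m\big(Y_m(\lam)Y_m(\lam')\big)\;.
$$
This function is holomorphic outside $\Delta$ and vanishes at infinity. The functions $Y_m(\lam)$ for $m\ge1$, and $Y_0(\lam)-\frac1{2\hbar(\lam-\hbar)}$, have their only pole at $\lam=-\hbar$. So $\Phi(\lam)$ differs from $\Theta_0(\lam,\lam')$ by a function holomorphic in $\re\lam>0$. It follows that $\Phi$ extends to an entire function, and hence $\Phi=0$.

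The coefficient of $1/\lam$ in $\Phi$ gives $\nu_0(Y_0(\lam')/\hbar)=0$ for all large $\lam'$. Thus $\nu_0(\hbar^{2g-1})=0$ for all $g\ge0$, and $\nu_0=0$ by density. Now $\Phi=0$ says that the form $P\mapsto\sum_{m<0}\nu_m(P(\hbar^2,m\hbar))$ annihilates all $B_kB_l$. It vanishes by Lemma~\ref{lem:span}.
\end{proof}

\section{Reconstruction of the von Neumann algebra}\label{sect:algebra}

In this section $n$ denotes a positive integer. We pass to the variable $w=1/\hbar$, which ranges over a compact set $\Delta'$ in the half-plane $\re w>0$. Put $\mu_n(\phi)=\nu_n\big(\phi/(nw)\big)$. Proposition~\ref{prop:size} then reads
\begin{equation}\label{eq:mu}
W(g,f)=\sum_{n\ge1}\mu_n\big(w^{2-2g-f}n^f\big)\;.
\end{equation}
In view of (\ref{eq:Aor}), our task is to show that each $\mu_n$ is a finite sum of evaluations at positive real points, and that almost all $\mu_n$ vanish.

The kernel (\ref{eq:kernel}) is holomorphic for $\re w>0$. Cauchy's estimate for the generating function $e^{xt-t^2/2}$ on the circle $|t|=\delta\sqrt j$ gives $|\psi_j(x)|\le K_\delta^{\,j+1}e^{\delta|x|^2}|e^{-x^2/4}|$ for complex $x$ and any $\delta>0$. Hence there is $c'>0$ with
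\begin{equation}\label{eq:Kbound}
|\cK_{w,n}(x,x')|\le K^ne^{-c'(x^2+x'^2)}\qquad(w\in\Delta',\ x,x'\in\mathbb{R})\;.
\end{equation}
Together with the decay of $\|\mu_n\|$, this justifies the interchanges of sums, integrals and limits below.

\begin{lem}\label{lem:corr}
Let $P$ be the square of a real polynomial vanishing at $0$. For all real $x_1,\dots,x_k$,
\begin{equation}\label{eq:corr}
\sum_{\sigma\in\mathfrak{S}_k}\sgn(\sigma)\prod_{Z\text{ cycle of }\sigma}\ \sum_{n\ge1}\mu_n\Big(P(w)^{|Z|}\prod_{i\in Z}\cK_{w,n}(x_i,x_{\sigma(i)})\Big)\ \ge\ 0\;.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=t_1\phi_1+\dots+t_k\phi_k$ with real polynomials $\phi_i$. The identities of Example~\ref{ex:GUE} persist for $\re w>0$ by analytic continuation. So (\ref{eq:cum}) and (\ref{eq:mu}) give, as a formal series in the $t_i$,
\begin{equation}\label{eq:logdet}
\log E\big(e^{p(\phi)}\big)=\sum_{l\ge1}\frac{(-1)^{l-1}}l\sum_{n\ge1}\mu_n\Big(\tr\big((e^{w\phi}-1)\cK_{w,n}\big)^l\Big)\;.
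\end{equation}
By (\ref{eq:Kbound}) and H\"older's inequality, the coefficients of degree at most $d$ on the right are continuous in the $\phi_i$ for the norm of $L^d(e^{-c'x^2}dx)$. Polynomials are dense in this space. Therefore (\ref{eq:logdet}) defines the mixed moments of $p(\phi_1),\dots,p(\phi_k)$ for bounded real Borel functions $\phi_i$ as well, and squares still have non-negative expectation.

By continuity we may assume that the $x_i$ are distinct. Let $\phi_i$ be the indicator function of $[x_i,x_i+\epsilon]$, with $\epsilon$ small. Then
$$
e^{w\phi}-1=\sum_i(e^{wt_i}-1)\phi_i\;.
$$
When we exponentiate (\ref{eq:logdet}), a term with $l$ factors of the form $(e^{wt_i}-1)\phi_i$ is $O(\epsilon^l)$. Consider a moment $E(\prod_i p(\phi_i)^{a_i})$ with all $a_i\ge1$. Every index $i$ must occur in a term that contributes to it. To order $\epsilon^k$ each index occurs exactly once, and its factor contributes $w^{a_i}$. The terms of this kind are indexed by the permutations $\sigma$, one trace for each cycle. Hence the left-hand side of (\ref{eq:corr}) is the limit of $\epsilon^{-k}E\big(\prod_iP(p(\phi_i))\big)\ge0$.
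\end{proof}

\begin{lem}\label{lem:atoms}
There are finitely many positive numbers $w_i$ and constants $a_{i,n}$, almost all zero, such that $\mu_n(\phi)=\sum_ia_{i,n}\phi(w_i)$.
\end{lem}

\begin{proof}
Put $\Lambda_x(\phi)=\sum_n\mu_n\big(\phi\,\cK_{w,n}(x,x)\big)$. By (\ref{eq:corr}) with $k=1$ and Hamburger's theorem, the numbers $\Lambda_x(w^{j+2})$, $j\ge0$, are the moments of a positive measure on $\mathbb{R}$. They grow at most exponentially, so the measure has compact support. Its Cauchy transform $\Lambda_x\big(w^2/(\zeta-w)\big)$ is holomorphic outside $\Delta'$, and the complement of $\Delta'$ is connected in both the upper and the lower half-plane. By Stieltjes inversion the measure is carried by the interval $I=\Delta'\cap\mathbb{R}$. By Runge's theorem, $\Lambda_x$ itself is integration against a positive measure on $I$.

Since $\cK_{w,n}$ is a projection of rank $n$, the form
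$$
T=\int\Lambda_x\,dx=\sum_nn\mu_n
$$
is a finite positive measure on $I$. Integrating (\ref{eq:corr}) over all the $x_i$ gives
$$
\sum_{\sigma\in\mathfrak{S}_k}\sgn(\sigma)\prod_ZT\big(P^{|Z|}\big)\ge0\;.
$$
Let $P$ tend in $L^k(T)$ to the indicator function of a Borel set $J\subset I$. We get
$$
T(J)\big(T(J)-1\big)\cdots\big(T(J)-k+1\big)\ge0\qquad\text{for all }k\;,
$$
so $T(J)$ is an integer. Therefore $T$ is carried by a finite set $\{w_i\}\subset I$, and so is $\Lambda_x$ for almost every $x$.

Let $\phi$ be holomorphic near $\Delta'$ and vanish at every $w_i$. For each $k\ge0$,
$$
0=\int\Lambda_x\big(\phi\cdot(wx^2)^k\big)\,dx=\sum_n\mu_n(\phi)\int x^{2k}\cK_{1,n}(x,x)\,dx\;.
$$
The last integral is $nN(2k)$ evaluated at $(z,s)=(1,n)$. It is a polynomial in $n$ of degree exactly $k+1$ without constant term. Thus $\sum_nn^k\mu_n(\phi)=0$ for all $k\ge1$. The entire function $\sum_n\mu_n(\phi)e^{n\theta}$ is then constant, and all $\mu_n(\phi)$ vanish. This proves that $\mu_n(\phi)=\sum_ia_{i,n}\phi(w_i)$, with $a_{i,n}$ decaying faster than any exponential in $n$.

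Finally, let $\phi_i(z)$ be a polynomial with $\phi_i(w_j^{-2})=\delta_{ij}$. Then
$$
\sum_na_{i,n}\,nw_i\,(n/w_i)^k=L\big(\phi_i(z)s^k\big)=O(R^k)\;,
$$
so that $\big|\sum_nna_{i,n}e^{n\theta}\big|\le Ke^{Rw_i|\theta|}$ for complex $\theta$. Taking Fourier coefficients along vertical lines with $\re\theta\to\infty$, we see that $a_{i,n}=0$ for $n>Rw_i$.
\end{proof}

We can now prove the converse of the expansion formula.

\begin{thm}\label{thm:main}
The following conditions on an exponentially bounded weight $W$ are equivalent.
\begin{enumerate}
\item $W$ is positive.
\item There are real random variables $p_1,p_2,\dots$ whose mixed moments have the generating series $\exp F_W$, as in (\ref{eq:E}).
\item $W=A^{or}$ for a finite-dimensional complex von Neumann algebra $A$ with a faithful positive trace.
\end{enumerate}
Every weight of the form $A^{or}$ is exponentially bounded, and it determines $A$ up to a trace-preserving isomorphism.
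\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(2)$ is the theorem (\ref{eq:MY}) of Mulase and Yu, and $(2)\Rightarrow(1)$ is clear.

Assume (1). By (\ref{eq:mu}) and Lemma~\ref{lem:atoms}, $W(g,f)$ is the finite sum $\sum_{i,n}a_{i,n}w_i^{2-2g-f}n^f$. Fix $i$, and choose $x$ such that $\psi_j(\sqrt{w_i}\,x)\ne0$ for all $j$. The numbers $\rho_n=\cK_{w_i,n}(x,x)$ are then positive and distinct. Apply (\ref{eq:corr}) with $x_1=\dots=x_k=x$, and with $P(w_j)=\delta_{ij}$. It says that the coefficient of $t^k$ in
$$
\prod_n(1+\rho_nt)^{a_{i,n}}
$$
is non-negative, for every $k$. This function has no singularity on the positive real axis, so by Pringsheim's theorem it is entire. Hence each $a_{i,n}$ is a non-negative integer. The direct sum of $a_{i,n}$ copies of $M(n,\mathbb{C})$ with the trace $w_i\tr$, taken over all $i$ and $n$, has the weight $W$.

The bound is evident from (\ref{eq:Aor}). The form $L$ of such a direct sum is the measure with mass $a_{i,n}nw_i$ at the point $(w_i^{-2},n/w_i)$. A finitely supported measure is determined by its moments, and this proves uniqueness.
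\end{proof}

\section{Generating functions for surface groups in a compact group}\label{sect:groups}

We turn to weights $W(g,f)=c_g$, with no assumption on their growth. We may now set $s=1$, so that $n=1/\hbar$. Put $\gamma_{2g}=c_g$ for $g\ge0$, and $\gamma_k=0$ for odd or negative $k$. Extend $L$ to Laurent series in $1/\hbar$ by $L(\hbar^k)=\gamma_k$.

The idea is that positivity makes $(\gamma_k)$ an approximate moment sequence. Since every other term of the sequence is zero, it cannot grow fast. We begin with the asymptotics of graphs with two vertices.

\begin{lem}\label{lem:asym}
Let $\alpha(n)=2^n/\Gamma(1+n)$ and $d_m=(2m+1)!!/(m+1)$. Uniformly for $0<|n|\le1/4$ and for $a,b\ge1$ with $a+b=2m+2$,
$$
N(a,b)=d_m\hbar^m\Big(\tfrac12\alpha(n)m^n+\tfrac12(-1)^m\alpha(-n)m^{-n}+O(m^{-3/4})\Big)\;.
$$
\end{lem}

\begin{proof}
By (\ref{eq:Y}), $\hbar^{-m}B_m$ is the coefficient of $t^m$ in $(1+t)^{n-1}(1-t)^{-n-1}$. Subtract the leading singular terms $2^{n-1}(1-t)^{-n-1}$ and $2^{-n-1}(1+t)^{n-1}$. The remainder is $O(|1\mp t|^{-1/4})$ near $t=\pm1$, uniformly in $n$, so its coefficients are $O(m^{-3/4})$ by singularity analysis \cite[Chapter~VI]{FS}. This gives the asserted formula with $d_mB_m$ in place of $N(a,b)$. In particular $B_k=O(|\hbar|^k(k+1)^{1/4})$.

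Put $e=m+1$ and $U=(2e-1)!!\,|\hbar|^me^{1/4}$. It remains to prove that $N(a,b)=d_mB_m+O(U/e^2)$. Comparing the coefficients of degree $2e+1$ in $(u+v)N(e^{iux},e^{ivx})$ by means of (\ref{eq:two}), we find
\begin{equation}\label{eq:partial}
(a+1)N(a,2e-a)+(2e-a)N(a+1,2e-a-1)=\sum_{0\le 2k\le a}\omega_k\;,
\end{equation}
where
$$
\omega_k=2\,(2k-1)!!\,(2e-2k-1)!!\,\big(B_kB_{e-k-1}-B_{k-1}B_{e-k}\big)\;.
$$
The ratio $(2k-1)!!(2e-2k-1)!!/(2e-1)!!$ decreases in $k$ for $k\le e/2$, and is $O(e^{-k})$ for each fixed $k$. Hence
$$
\omega_0=O(U)\;,\qquad\omega_1=O(U/e)\;,\qquad\sum_{2\le k\le e/2}|\omega_k|=O(U/e^2)\;.
$$

Let $\delta_a=N(a,2e-a)-(\omega_0+\omega_1)/(2e+1)$. The case $a=0$ of (\ref{eq:partial}) gives $N(1,2e-1)=\omega_0/(2e)=d_mB_m$, so $\delta_1=O(U/e^2)$. For $1\le a<e$, the quantity $(a+1)\delta_a+(2e-a)\delta_{a+1}$ is $O(U/e)$ if $a=1$, and $O(U/e^2)$ otherwise. Since $a+1\le e\le2e-a$, we obtain $\delta_a=O(U/e^2)$ for all $1\le a\le e$. The symmetry $N(a,b)=N(b,a)$ completes the proof.
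\end{proof}

\begin{prop}\label{prop:growth}
If the weight $W(g,f)=c_g$ is positive, then $|c_g|\le K\,64^g$.
\end{prop}

\begin{proof}
Put $M_m=\max_{k\le m}|\gamma_k|8^{-k}$. For a power series $h(n)=\sum_jh_jn^j$, let $\|h\|=\sum_j|h_j|8^{-j}$. This norm is submultiplicative, and
$$
\|h\|\le2\max_{|n|\le1/4}|h(n)|\;,\qquad|L(\hbar^mh)|\le8^mM_m\|h\|\;.
$$
As $L$ is invariant under $\hbar\mapsto-\hbar$, the two main terms of Lemma~\ref{lem:asym} contribute equally. Thus, for $a+b=2m+2$,
\begin{equation}\label{eq:hankel}
\kappa(p_a,p_b)=d_m\Big(L\big(\hbar^m\alpha(n)m^n\big)+O\big(8^mM_mm^{-3/4}\big)\Big)\;.
\end{equation}

Let $k$ be large and even, so that $M_{k+1}=M_k$. The function
$$
\beta(n)=\big(\alpha(n)k^n\big)^{-1/2}=\sum_j\beta_jn^j
$$
is holomorphic for $|n|<1$, has real coefficients, and satisfies $|\beta_j|\le Kk^{1/8}4^j$. Let $\tilde\beta$ be its partial sum over $j\le J=\lceil\log_2k\rceil$. Then $\|\tilde\beta\|=O(k^{1/8})$ and $\|\beta-\tilde\beta\|=O(k^{-7/8})$. For $\epsilon\in\{0,1\}$ define
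$$
\phi_\epsilon(x)=\sum_{j\le J}\beta_j\,(2k)^{j-\epsilon}\,x^{k+2\epsilon-2j}\;.
$$
In $\kappa(p(\phi_\epsilon),p(\phi_{\epsilon'}))$, the term $\beta_i\beta_j$ has $m=k-1+\epsilon+\epsilon'-i-j$. For these values of $m$,
$$
(2k)^{i+j-\epsilon-\epsilon'}d_m=d_{k-1}\big(1+O(k^{-1}\log^2k)\big)\;,\qquad m^n=k^n\big(1+O(k^{-1}\log k)\big)\;.
$$
Since $\|\alpha(n)k^n\|=O(k^{1/4})$, it follows from (\ref{eq:hankel}) that
\begin{align*}
\frac{\kappa(p(\phi_\epsilon),p(\phi_{\epsilon'}))}{d_{k-1}}
&=L\big(\hbar^{k-1+\epsilon+\epsilon'}\alpha(n)k^n\tilde\beta^2\big)+O\big(8^kM_kk^{-1/2}\log^2k\big)\\
&=\gamma_{k-1+\epsilon+\epsilon'}+O\big(8^kM_kk^{-1/2}\log^2k\big)\;.
\end{align*}

This $2\times2$ covariance matrix is positive semidefinite. The main terms on its diagonal are $\gamma_{k-1}=\gamma_{k+1}=0$. Hence the off-diagonal entry is also of the size of the error, and $|\gamma_k|8^{-k}\le M_k/2$ for all large even $k$. This forces $M_k=M_{k-2}$ for such $k$, so the sequence $M_k$ is bounded.
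\end{proof}

\begin{thm}\label{thm:genus}
Let $c_0,c_1,c_2,\dots$ be any real numbers. The weight $W(g,f)=c_g$ is positive if and only if there are finitely many positive integers $n_1,\dots,n_q$, $q\ge0$, such that
$$
c_g=n_1^{2-2g}+\dots+n_q^{2-2g}\qquad\text{for all }g\ge0\;.
$$
\end{thm}

\begin{proof}
Such a sum is the weight (\ref{eq:Aor}) with $w_i=n_i$, and so it is positive. Conversely, a positive weight $c_g$ is exponentially bounded by Proposition~\ref{prop:growth}, and therefore has the form (\ref{eq:Aor}) by Theorem~\ref{thm:main}. Its independence of $f$ gives
$$
0=L\big((s-1)^2\big)=\sum_in_iw_i\,(n_i/w_i-1)^2\;,
$$
so $w_i=n_i$ for every $i$.
\end{proof}

Now let $G$ be a compact group, and put
$$
\zeta_G(2g-2)=\sum_{\lam\in\hat G}(\dim\lam)^{2-2g}\;.
$$
For a compact connected semisimple Lie group this sum is finite for $g\ge2$, and it is the normalized volume of $\Hom(\pi_1(S_g),G)$ \cite{W,MP}. The constants $a$ and $b$ below allow for a change in the normalization of the Haar measure.

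\begin{cor}\label{cor:compact}
Let $G$ be a compact group with $\zeta_G(2g-2)<\infty$ for $g\ge g_0$, and let $a,b>0$. Put $c_g=ab^g\zeta_G(2g-2)$ for $g\ge g_0$, and give $c_0,\dots,c_{g_0-1}$ arbitrary real values. Suppose that
$$
\exp\sum_{\substack{\Gamma\text{ connected}\\ \text{ribbon graph}}}\frac{c_{g(\Gamma)}}{|\Aut_R(\Gamma)|}\prod_jt_j^{v_j(\Gamma)}
$$
is the generating series (\ref{eq:E}) of the moments of a probability measure. Then $G$ is finite.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:genus}, we have $ab^g\sum_\lam(\dim\lam)^{2-2g}=\sum_{i=1}^qn_i^{2-2g}$ for all $g\ge g_0$. Both sides are convergent sums of exponential functions of $g$ with positive coefficients. Let $g\to\infty$ and cancel the dominant terms one after another. The right-hand side is exhausted after finitely many steps, so $\hat G$ is finite. By the Peter--Weyl theorem $L^2(G)$ is finite-dimensional, and hence $G$ is finite.
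\end{proof}

For a finite group, with $a=b=1$ and $g_0=0$, the series is the integral over $\mathbb{C}[G]$ found in \cite{MY}. Among compact groups, therefore, that formula holds in the largest class for which an integral against a probability measure can exist.

\begin{thebibliography}{99}

\bibitem{BH}
E.~Br\'ezin and S.~Hikami, \emph{Spectral form factor in a random matrix theory}, Physical Review E \textbf{55} (1997), 4067--4083.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.

\bibitem{Fo}
P.~J.~Forrester, \emph{Differential identities for the structure function of some random matrix ensembles}, arXiv:2006.00668.

\bibitem{FLS}
M.~Freedman, L.~Lov\'asz and A.~Schrijver, \emph{Reflection positivity, rank connectivity, and homomorphism of graphs}, Journal of the American Mathematical Society \textbf{20} (2007), 37--51.

\bibitem{HT}
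U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{Asymptotic expansions for the Gaussian unitary ensemble}, arXiv:1004.3479.

\bibitem{HZ}
J.~Harer and D.~Zagier, \emph{The Euler characteristic of the moduli space of curves}, Inventiones Mathematicae \textbf{85} (1986), 457--485.

\bibitem{KLR}
V.~Konarovskyi, T.~Lehmann and M.-K.~von Renesse, \emph{Dean--Kawasaki dynamics: ill-posedness vs.\ triviality}, arXiv:1806.05018.

\bibitem{Med}
A.~D.~Mednykh, \emph{Determination of the number of nonequivalent coverings over a compact Riemann surface}, Soviet Mathematics Doklady \textbf{19} (1978), 318--320.

\bibitem{Mehta}
M.~L.~Mehta, \emph{Random matrices}, Second Edition, Academic Press, 1991.

\bibitem{M}
M.~Mulase, \emph{Geometry of character varieties of surface groups}, arXiv:0710.5263.

\bibitem{MP}
M.~Mulase and M.~Penkava, \emph{Volume of representation varieties}, arXiv:math/0212012.

\bibitem{MY}
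M.~Mulase and J.~T.~Yu, \emph{Non-commutative matrix integrals and representation varieties of surface groups in a finite group}, arXiv:math/0211127.

\bibitem{RSS}
G.~Regts, A.~Schrijver and B.~Sevenster, \emph{On partition functions for 3-graphs}, arXiv:1503.00337.

\bibitem{ST}
T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I}, Journal of Functional Analysis \textbf{205} (2003), 414--463.

\bibitem{Sz}
B.~Szegedy, \emph{Edge coloring models and reflection positivity}, Journal of the American Mathematical Society \textbf{20} (2007), 969--988.

\bibitem{W}
E.~Witten, \emph{On quantum gauge theories in two dimensions}, Communications in Mathematical Physics \textbf{141} (1991), 153--209.

\end{thebibliography}

\end{document}
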